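# A short proof of the recurrence theorem for the planar zero-temperature Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia, De Santis and Newman proved that the zero-temperature stochastic Ising model on $\mathbb Z^2$ is locally absorbing at late times, that both constant states are positive recurrent, and that a non-constant absorbing state is recurrent. We give a short proof of all these statements, with the same constant. The analysis of domain walls is replaced by a single move, which copies a spin onto a neighbouring site by flipping one straight segment.

## 1. The theorem and what is new

For a configuration $\eta\in\{+1,-1\}^{\mathbb Z^2}$, let $k_x(\eta)$ be the number of neighbours of $x$ whose spin differs from $\eta(x)$. In the process $(\sigma^t)_{t\ge0}$, the spin at $x$ flips at rate

$$c_x=0\ \text{ if } k_x\le1,\qquad c_x=\tfrac12\ \text{ if } k_x=2,\qquad c_x=1\ \text{ if } k_x\ge3 .$$

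The process is built from independent rate-one Poisson clocks and tie-breaking coins. The initial spins are independent fair signs.

We use the product topology and write $Q_L=\{-L,\dots,L\}^2$ and $(\theta_v\eta)(x)=\eta(x+v)$. Let $\mathcal W$ be the random closed set of subsequential limits of $\sigma^t$ as $t\to\infty$. Its elements are the *recurrent* states.

Let $\mathcal A$ be the set of *absorbing* states, those with $k_x\le1$ for all $x$. If an absorbing state has $+$ at $x$ and $-$ at $x+e_2$, this pair of spins is repeated on both sides, and hence along the two entire rows. The same holds for columns, and an all-plus row cannot meet an all-minus column. So an absorbing state is constant on every row or constant on every column.

**Theorem** (Camia, De Santis and Newman [1]).

- **(A)** *Every subsequential weak limit $\mu$ of the law of $\sigma^t$, as $t\to\infty$, satisfies $\mu(\mathcal A)=1$. Equivalently, for every $L$, the probability that $\sigma^t$ agrees on $Q_L$ with an absorbing state tends to $1$. In particular, the probability of a domain-wall corner at a given place tends to $0$.*
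- **(B)** *For every $L$ and each sign $s$, $\ \liminf_{t\to\infty}P(\sigma^t\equiv s\text{ on }Q_L)\ge\frac14$. Thus every such $\mu$ gives each constant state mass at least $\frac14$.*
- **(C)** *Almost surely, $\mathcal W$ contains both constant states.*
- **(D)** *Almost surely, for all neighbours $x,y$, the set $\mathcal W$ contains an absorbing state with $+$ at $x$ and $-$ at $y$, and hence with a flat domain wall between them.*

In the numbering of the arXiv version of [1], (A) is Theorems 1 and 2, (B) is Theorem 3, and (C) and (D) give Theorem 4.

### Previous work

The proof in [1] uses contours on the dual lattice. It starts from the theorem of Nanda, Newman and Stein [6] that each site has finitely many energy-lowering flips. Contour deformations from Gandolfi, Newman and Stein [3, Lemmas 8–10] then show that the walls in a box are eventually monotone and, apart from a cross-shaped exception, have disjoint spanning rectangles. Packing these rectangles bounds the number of corners in $Q_L$ by $4(2L+1)$, which leads to (A). Part (D) uses a second theorem of [6], that every spin flips infinitely often, and further deformations according to which sides of the box a wall joins.

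I know of no other proof of the full theorem. In related work, De Santis and Lelli [2] prove infinite flipping on a class of planar graphs by a crossing argument. Tessler [7] identifies the weak limit for a different dynamics, the loop dynamics.

### What is new

The new ingredients are the dragging move (Lemma 1) and its deterministic consequences (Proposition 2). They show that a configuration whose energy can never be lowered converges to an absorbing state when translated along a suitable axis. Both (A) and (D) then follow because a convergent stationary sequence is constant.

This removes the contours, wall monotonicity, spanning rectangles, the corner count and the case analysis for (D). Infinite flipping becomes a corollary rather than an input.

The energy estimate in Lemma 3 is due to [6], and the Borel–Cantelli argument there is used in [1, 3, 6]. The short deductions of (B) and (C) from (A) follow [1]. All of these are proved below. Beyond standard Markov process theory, we use only two general facts.

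- **Zero–one law.** An event invariant under a nonzero lattice translation has probability $0$ or $1$. This holds because the initial spins, clocks and coins are i.i.d. over sites.
- **Harris's inequality** ([4]; [5, Chapter II, §2]). For an attractive finite-range spin system started from a product measure, increasing local events at a fixed time are nonnegatively correlated. Our system is attractive: changing neighbours from $-$ to $+$ can only raise the rate of $-\to+$ and lower the rate of $+\to-$.

## 2. Dragging spins

This section is deterministic. Lines, half-lines and segments consist of consecutive sites in a row or column. A *direction* is one of $\pm e_1,\pm e_2$.

A flip at $x$ is *legal* if $k_x\ge2$. Call a configuration *taut* if no finite sequence of legal flips, including the empty one, produces a site with $k_x\ge3$. Tautness is preserved by legal flips, lattice symmetries and global spin reversal. The taut configurations form a closed set, since a failure of tautness is witnessed by finitely many spins.

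**Sweeping.** Suppose a finite segment has spin $s$, while the sites along one of its sides and the site just beyond one of its ends have spin $-s$. Then we can legally flip the whole segment, in order, starting from that end. If the site beyond the other end also has spin $-s$, we call the segment a *cap*.

$$
\begin{matrix}-&+&+&+&?\\ &-&-&-& \end{matrix}\quad\text{(can be swept)}
\qquad\qquad
\begin{matrix}-&+&+&+&-\\ &-&-&-& \end{matrix}\quad\text{(a cap)}
$$

When a cap is swept, its last site has at least three disagreeing neighbours just before it flips. Hence **a taut configuration has no cap**.

A *ray* is a half-line of pluses running alongside a half-line of minuses. That is, for some site $x$ and perpendicular directions $u,v$,

$$\eta(x+nv)=+,\qquad \eta(x+u+nv)=-\qquad\text{for all }n\ge0 .$$

Finitely many flips cannot create a ray in a configuration that has none. So the following lemma can be applied repeatedly.

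**Lemma 1 (dragging).** *Let $\eta$ be taut with no ray, let $x$ be a site, and let $v$ be a direction. Then $x$ can be given the spin of $x-v$ by finitely many legal flips. Each flip is at a site $y$ on the line through $x$ perpendicular to $v$, and gives $y$ the spin of $y-v$.*

*Proof.* There is nothing to do if the two spins agree. Otherwise, by symmetry, take $v=e_2$, $\eta(x)=+$ and $\eta(x-e_2)=-$. Let $I$ be the maximal horizontal segment containing $x$ such that $\eta=+$ on $I$ and $\eta=-$ on $I-e_2$. It is finite because there is no ray.

Let $a,b$ be the sites just beyond the ends of $I$. If both were $+$, then $a-e_2$ and $b-e_2$ would be $+$ by maximality, and $I-e_2$ would be a cap. So one of $a,b$ is $-$, and we sweep $I$ from that end. ∎

**Proposition 2.** *Let $\eta$ be taut.*

- *(i) $\eta$ is constant on some half-line.*
- *(ii) If $\eta$ is constant on a half-line with direction $v$, then $\theta_{nv}\eta$ converges to an absorbing state as $n\to\infty$.*
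- *(iii) If $\eta$ is non-constant, then some limit of configurations reachable from $\eta$ by legal flips has a ray.*

*Proof.* (i) Suppose not. Then $\eta$ has no ray, and for each direction $u$ the half-line $\{nu:n\ge1\}$ contains a spin opposite to $\eta(0)$. Using Lemma 1, drag that spin towards the origin, one step at a time, until it reaches $u$. These flips lie in the half-plane $\{y:y\cdot u\ge1\}$, which misses the origin and the other three half-lines. After doing this in all four directions we have $k_0=4$, contradicting tautness.

(ii) Take $v=e_1$. If a row is eventually equal to $s$ towards the right, then each adjacent row is eventually constant towards the right. Otherwise the adjacent row would contain finite maximal runs of $-s$ arbitrarily far to the right, and one of them would be a cap. By induction, every row is eventually constant.

Thus $\theta_{ne_1}\eta$ converges to a configuration $\xi$ with constant rows, and $\xi$ is taut by closedness. If a flip at $x$ were legal in $\xi$, the row of $x$ would disagree with both adjacent rows. Flipping $x$ would then give $k_{x+e_1}=3$. So $\xi$ is absorbing.

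(iii) We may assume that $\eta$ has no ray and, by symmetry, that $\eta(0)=+$ and $\eta(e_2)=-$. Drag this pair to the right: at stage $n=1,2,\dots$, apply Lemma 1 with $v=e_1$, first at $ne_1$ and then at $ne_1+e_2$. The second application does not undo the first, since it only makes sites agree with their left neighbours. Stage $n$ changes only column $n$, so the configurations converge. The limit has $+$ at $ne_1$ and $-$ at $ne_1+e_2$ for all $n\ge0$. ∎

## 3. Two probabilistic lemmas

A set $E$ of configurations is *local* if it depends on finitely many spins. It *recurs* if $\sigma^t\in E$ for arbitrarily large $t$. By compactness, a local set recurs if and only if it meets $\mathcal W$. For closed $F$, the event $\{\mathcal W\cap F\ne\emptyset\}$ is a countable intersection of events of this kind, so it is measurable.

**Lemma 3.** *Almost surely, $\mathcal W$ is closed under legal flips and all its elements are taut.*

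*Proof.* For a neighbour $y$ of the origin, with all quantities evaluated at $\sigma=\sigma^t$,

$$\frac{d}{dt}P\big(\sigma(0)\ne\sigma(y)\big)=E\big[(c_0+c_y)\,\sigma(0)\sigma(y)\big].$$

Summing over $y$ and using translation invariance gives

$$\frac{d}{dt}E[k_0]=2E\big[c_0\,(4-2k_0)\big]\le-4P(k_0\ge3).$$

Since $0\le k_0\le4$, we get $\int_0^\infty P(k_0(\sigma^t)\ge3)\,dt\le1$. This integral is the expected number of flips of the origin made when $k_0\ge3$. So, almost surely, each site $x$ flips only finitely often with $k_x\ge3$.

Now let $C$ be a cylinder that prescribes the spins on a finite set $\Lambda$ containing $x$ and its neighbours, with $k_x\ge2$ on $C$. Consider any stopping time at which the process is in $C$. With conditional probability at least $(1-e^{-|\Lambda|})/(2|\Lambda|)$, the next clock ring in $\Lambda$ comes within unit time, is at $x$, and flips $x$. Apply the conditional Borel–Cantelli lemma to successive visits to $C$ spaced at least one time unit apart. Almost surely, if $C$ recurs, then $x$ flips from a configuration in $C$ at arbitrarily large times. This holds simultaneously for the countably many pairs $(C,x)$.

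Let $\eta\in\mathcal W$ with $k_x(\eta)\ge2$, and apply this to the cylinders containing $\eta$. It follows that $\eta$ flipped at $x$ belongs to $\mathcal W$. It also follows, by the first paragraph, that $k_x(\eta)\ge3$ is impossible. So legal flips starting in $\mathcal W$ stay in $\mathcal W$ and never produce a site with $k_x\ge3$. ∎

**Lemma 4.** *Let $(Y_n)_{n\ge0}$ be a stationary sequence with values in a finite set. Almost surely, if it converges, then its limit is $Y_0$.*

*Proof.* The event $G$ of convergence and the limit $Y_\infty$ are shift invariant. Hence $P(G,\,Y_0\ne Y_\infty)=P(G,\,Y_n\ne Y_\infty)$, and the right side tends to $0$. ∎

## 4. Proof of the theorem

Let $\mu$ be any subsequential weak limit of the law of $\sigma^t$. It is invariant under lattice symmetries and spin reversal. By compactness, every sequence of times tending to infinity has a subsequence along which such a limit exists.

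**Proof of (A).** The non-taut configurations form a countable union of cylinders. By Lemma 3, each such cylinder $C$ almost surely does not recur. So $P(\sigma^t\in C)\to0$ and $\mu(C)=0$. Thus $\mu$-almost every $\eta$ is taut.

By Proposition 2(i) and (ii), $\theta_{nv}\eta$ then converges to an absorbing state for some direction $v$. Apply Lemma 4 under $\mu$ to the countably many stationary sequences $(\eta(x+nv))_{n\ge0}$, one for each site and direction. It shows that this limit is almost surely $\eta$ itself. So $\mu(\mathcal A)=1$.

Since $\mu$ was arbitrary, $P(\sigma^t\in E)\to1$ for every local set $E\supset\mathcal A$. This gives the remaining statements of (A). ∎

**Proof of (B).** Let $H^s$ be the event that some row of $Q_L$ is identically $s$, and define $V^s$ likewise for columns. An absorbing state has constant rows or constant columns, so it lies in $H^+\cup V^-$. By (A) and symmetry,

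$$\mu(H^+)=\mu(V^+)=\mu(V^-)\ge\tfrac12 .$$

An absorbing state in $H^+\cap V^+$ is identically $+$ on $Q_L$. Both events are local and increasing, so Harris's inequality passes to the limit and gives

$$\mu(\eta\equiv+\text{ on }Q_L)=\mu(H^+\cap V^+)\ge\mu(H^+)\,\mu(V^+)\ge\tfrac14 .$$

As $\mu$ was arbitrary, this bounds the lower limit. Letting $L\to\infty$ bounds the mass of the all-plus state. The other sign follows by symmetry. ∎

**Proof of (C).** By (B) and the reverse Fatou lemma, the set $\{\eta\equiv s\text{ on }Q_L\}$ recurs with probability at least $\frac14$. As $L\to\infty$, these recurrence events decrease to the event that the constant state $s$ lies in $\mathcal W$. That event is translation invariant and has probability at least $\frac14$, so it has probability $1$. ∎

**Proof of (D).** By (C), the pair $(\sigma^t(0),\sigma^t(e_2))$ almost surely takes both values $(+,+)$ and $(-,-)$ at arbitrarily large times. Its two spins never flip simultaneously, so $\{\eta(0)\ne\eta(e_2)\}$ recurs. Hence $\mathcal W$ contains a non-constant state.

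By Lemma 3 and Proposition 2(iii), the closed set $\mathcal W$ contains a state $\zeta$ with a ray, say in direction $v$. By Proposition 2(ii), $\theta_{nv}\zeta$ converges to some $\xi\in\mathcal A$. The ray makes $\xi$ non-constant.

We claim that $\xi\in\mathcal W$. For each fixed cylinder $C$ and direction $v$, the sequence

$$Y_n=\mathbf 1\{\theta_{nv}\mathcal W\cap C\ne\emptyset\}$$

is stationary. Almost surely, the conclusion of Lemma 4 holds for all these countably many sequences. If $C$ contains $\xi$ and $v$ is the direction of the ray, then $Y_n=1$ for all large $n$, so $Y_0=1$. Thus $\mathcal W$ meets every cylinder containing $\xi$, which proves the claim.

For neighbours $x,y$, put $F_{x,y}=\{\eta\in\mathcal A:\eta(x)=+,\ \eta(y)=-\}$. We have shown that $\mathcal W$ almost surely meets one of these countably many closed sets. The events $\{\mathcal W\cap F_{x,y}\ne\emptyset\}$ all have the same probability by symmetry, so this probability is positive. Each $F_{x,y}$ is invariant under translations perpendicular to $y-x$. By the zero–one law, the probability is $1$. ∎

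## 5. Consequences

The following almost sure statements from [1] and [6] are now immediate.

1. **Every spin flips infinitely often, and the cluster of the origin contains each $Q_L$ at arbitrarily large times.** Both follow from (C).
2. **The set of non-absorbing states is null recurrent.** The origin flips infinitely often, so $\{k_0\ge2\}$ recurs and meets $\mathcal W$. By (A), every limit measure gives the non-absorbing states mass zero.
3. **The size of the cluster of the origin tends to infinity.** A maximal segment in the top row of a finite cluster is a cap. So the local event that the cluster of the origin has at most $M$ sites contains no taut configuration. By Lemma 3, it does not recur.

The absence of percolation at fixed times, a separate proposition in [1], is neither used nor reproved here. We make no claim about the conjecture of [1] that $\frac14$ in (B) can be replaced by $\frac12$.
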